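# Exact Landau Level Projection and the Energy Gap in the Composite Fermion Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy gaps given by Jain's wave functions at filling fractions $\nu=p/(2kp+1)$ are studied with the projection onto the lowest Landau level carried out exactly. For $p>1$, existing exact methods have a cost exponential in the number of electrons $N$. It is proved that for all fixed $p$ and $k$ the Coulomb gap can be computed deterministically, with error $e^{-N}$, in time $\exp O(N^{2/3}\ln^{1/3}N)$. It is also proved that projection always contracts a quasielectron. The second moment of its charge decreases by an amount found in closed form, which tends to $4l_0^2$ at $\nu=1/3$, $1/5$ and $1/7$.

---

The activated resistance of a fractional quantum Hall state measures the energy $\Delta$ of a widely separated quasielectron and quasihole. In Jain's theory [1], the state at $\nu=p/(2kp+1)$ consists of $p$ filled pseudo-Landau levels of composite fermions, and $\Delta$ is the cost of promoting one of them to the next level. The corresponding wave functions have weight in higher electronic Landau levels. They must be projected onto the lowest level before they can give a gap on the Coulomb scale $e^2/\epsilon l_0$, where $l_0$ is the magnetic length.

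Bonesteel [2] performed this projection for $p=1$, where at most one electron lies outside the lowest level, and evaluated the gaps at $\nu=1/3$, $1/5$ and $1/7$ by Monte Carlo. He observed that projection concentrates the quasielectron charge and raises its Coulomb energy. He left open the extension to the hierarchy $p>1$, where an extensive number of electrons must be projected.

Since then the hierarchy has mostly been treated by the method of Jain and Kamilla [3]. It now reaches about a thousand particles [4], but it replaces the projected state by a different, nearby one. Direct projection [5] is still described as exponentially costly and limited to about ten particles [4]. A recent hyperdeterminant formulation expresses one amplitude at $\nu=2/5$ as a sum of $4^N$ products of determinants [6].

In this paper I remove the exponential cost for every $p$ and $k$ (Table I). The method is a truncated matrix product state, an idea due in this setting to Zaletel and Mong [7]. It has been developed for other model states and for quasielectrons [8], and Jain's states are known to be conformal field theory correlators [9]. In those calculations the truncation is justified by numerical convergence. The rigorous estimates I know of concern Laughlin-type states on thin cylinders [10]. What is new here is a truncation bound for the exactly projected hierarchy on the sphere, with no small parameter and no assumption about screening or a spectral gap. The recent proofs of a spectral gap for the short-range model at $\nu=1/3$ [11] address a different question and are not used.

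There are two main results. The first, Eqs. (6)–(8), bounds the cost and error of calculating the projected gap. The second, Eq. (19), turns Bonesteel's observation about the quasielectron charge into an exact law and extends it to all $p$.

| Method for $p>1$ | State treated | Cost |
|---|---|---|
| Slater basis expansion [5] | exact projection | about $5.4^N$ basis states at $\nu=2/5$ |
| Hyperdeterminant sum [6] | exact projection | $4^N$ terms per amplitude at $\nu=2/5$ |
| Jain–Kamilla [3] | modified state | polynomial per Monte Carlo step |
| This work | exact projection, error $e^{-N}$ | $\exp O(N^{2/3}\ln^{1/3}N)$ for the gap |

*Table I. Methods for projecting hierarchy states.*

I use Haldane's sphere [12], with $Q=2S$ flux quanta and radius $R=\sqrt S\,l_0$. Let $z=v/u$ be the ratio of the spinor coordinates, so that $|z|=\tan(\theta/2)$, and remove a factor $u^Q$ from each wave function. The one-body measure is then $(1+|z|^2)^{-Q-2}d^2z$. The lowest Landau level is spanned by $z^j$, $0\le j\le Q$, with squared norms proportional to $j!\,(Q-j)!$. The interaction is $V=\sum_{i<j}e^2/\epsilon r_{ij}$, where $r_{ij}$ is the chord distance.

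Composite fermions see the flux $Q^*=Q-2k(N-1)$. Consider the orbitals

$$
\phi_{abc}=\frac{z^a\bar z^{\,b}}{(1+|z|^2)^c},\qquad 0\le a\le Q^*+c,\quad 0\le b\le c. \tag{1}
$$

For fixed $c$ they transform as the product of spins $(Q^*+c)/2$ and $c/2$, so they span the pseudo-Landau levels $0,\dots,c$. I call $s=a-b$ the *shift* of an orbital. It fixes the $z$ component of angular momentum. Jain's unprojected wave functions are

$$
\psi=J\det[\phi_\alpha(z_i)],\qquad J=\prod_{i<j}(z_j-z_i)^{2k}. \tag{2}
$$

Let $N\ge\max(3,p^2)$ be a multiple of $p$, and let $Q^*=N/p-p$. The ground state contains all $N$ orbitals with $c=p-1$. In the excited state, the unique orbital of largest shift, $Q^*+p-1$, is replaced by $\phi_{0pp}$. This puts a quasihole at one pole and a quasielectron at the other. The two states are extreme members of multiplets with angular momentum $L=0$ and $L=N/p+p-1\le N$, respectively. For $p=1$ they are the states of Ref. [2]. The gap $\Delta_N$ is the difference of their expectation values of $V$ after projection.

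The integral $\int_0^\infty t^n(1+t)^{-M-2}dt=n!\,(M-n)!/(M+1)!$ shows that, up to a constant depending only on $Q$ and $c$, projection sends $\phi_\alpha z^\mu$ to

$$
\mathcal D_\alpha z^\mu=w_\alpha(\mu)\,z^{\mu+s_\alpha},\qquad
w_\alpha(\mu)=(\mu+a)_b\,(Q+c-\mu-a)_{c-b}. \tag{3}
$$

Here $(x)_b=x(x-1)\cdots(x-b+1)$. For the exponents $0\le\mu\le2k(N-1)$ occurring in $J$, the weight $w_\alpha(\mu)$ is an integer between $0$ and $(Q+p)^p$. It vanishes when $\mu+s_\alpha$ lies outside $[0,Q]$. Either projected state is therefore

$$
\Psi=\det[\mathcal D_\alpha(z_i)]\,J=\sum_{0\le\lambda_1<\dots<\lambda_N\le Q}C_\lambda\det[z_i^{\lambda_j}], \tag{4}
$$

with *integer* coefficients $C_\lambda$. It is homogeneous of degree $NS-L$. Projection commutes with rotations, so $\Psi$ is annihilated by the ladder operator $\sum_i\partial/\partial z_i$. In other words, $\Psi$ is invariant under a common translation of the $z_i$.

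Order the orbitals so that $s_1\le\dots\le s_N$, and define

$$
r_i=2k(i-1)+s_i,\qquad x_i=\frac{Q(i-1)}{N-1},\qquad \delta_n(\lambda)=\sum_{i\le n}(\lambda_i-r_i). \tag{5}
$$

The $x_i$ form a uniform pattern, and $\delta_n$ measures how far $\lambda$ is squeezed from the pattern $r$, in the sense of Ref. [13]. The following facts will be needed.

- At most $p$ orbitals share a shift, and $s_{i+1}-s_i$ is $0$ or $1$.
- $\sum_i r_i=NS-L$ and $\sum_i x_i=NS$.
- $|r_i-x_i|\le p+1$.

To check the last, note that in the ground state both $s_i$ and $Q^*(i-1)/(N-1)$ lie between $(i-1)/p-p$ and $(i-1)/p$. In the excited state each $s_i$ is lowered by $0$ or $1$.

The first result can now be stated. *Let $\kappa=1+\ln(Q+p)$. Given $h>0$, put*

$$
P=\Big\lceil\big\{2\sqrt k\,N\,[(2k+4p+5)N\kappa+h]\big\}^{2/3}\Big\rceil, \tag{6}
$$

*and let $\Psi_P$ be the part of (4) with $\delta_n(\lambda)\le P$ for all $n$. Then $\Psi_P$ is an explicit matrix product state of bond dimension*

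$$
D\le(N+1)\,2^p\exp\Big(\pi\sqrt{2(p+1)P/3}\Big), \tag{7}
$$

*and*

$$
\|\Psi-\Psi_P\|^2\le e^{-h}\,\|\Psi\|^2. \tag{8}
$$

*The gap $\Delta_N$ can be computed to within $2N^2\sqrt Q\,e^{-h/2}\,e^2/\epsilon l_0$ in $D^3\,\mathrm{poly}(N+P)$ bit operations.*

For fixed $p,k$ and any $h=O(N\ln N)$, this cost is $\exp O(N^{2/3}\ln^{1/3}N)$. By (8), $\Psi_P=0$ only if $\Psi=0$. The calculation would therefore also detect a vanishing projection, in which case $\Delta_N$ is undefined.

I begin with the matrix product form. The coefficient $C_\lambda$ is found by extracting the powers of $z_1,z_2,\dots$ in turn. After $n$ steps, what remains of $J$ is a linear combination of the functions

$$
\prod_{n<i<j}(z_j-z_i)^{2k}\,\prod_{i>n}z_i^{2kn}\;y_\rho,\qquad y_\rho=\prod_{t\in\rho}y_t,\qquad y_t=\sum_{i>n}z_i^{-t}.
$$

Here $\rho$ is a partition, with parts $t$ summing to $|\rho|$. Now separate $z=z_{n+1}$ and let $y_t$ refer to the later variables only. Apart from a factor $z^{2kn}$ and the corresponding prefactor for $n+1$, this gives

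$$
\exp\Big(-2k\sum_{t\ge1}\frac{z^ty_t}{t}\Big)\prod_{t\in\rho}(y_t+z^{-t})=\sum_{\rho'}B_{\rho'\rho}\,z^{|\rho'|-|\rho|}\,y_{\rho'}. \tag{9}
$$

Equation (9), with the $y_t$ treated as independent symbols, defines the rational numbers $B_{\rho'\rho}$. Only finitely many terms contribute to each power of $z$. After the last step every $y_t$ is zero, so only the empty partition survives.

To expand the determinant in (4), it is enough to record the set $A$ of orbitals already used. For $\alpha\notin A$, put $\mu=2k|A|+|\rho'|-|\rho|$ and define

$$
\langle A\cup\{\alpha\},\rho'|M(j)|A,\rho\rangle=(-1)^{\#\{\beta\in A:\,\beta>\alpha\}}\,w_\alpha(\mu)\,B_{\rho'\rho}\quad\text{if } j=\mu+s_\alpha. \tag{10}
$$

All other matrix elements are zero. Then

$$
C_\lambda=\langle\text{all},\emptyset|\,M(\lambda_N)\cdots M(\lambda_1)\,|\emptyset,\emptyset\rangle. \tag{11}
$$

Summing the condition $j=\mu+s_\alpha$ over the first $n$ steps shows that every label $(A,\rho)$ reached after those steps satisfies

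$$
|\rho|+\Big(\sum_{\alpha\in A}s_\alpha-\sum_{i\le n}s_i\Big)=\delta_n(\lambda). \tag{12}
$$

Both terms on the left are nonnegative. Hence $C_\lambda\neq0$ implies $\delta_n\ge0$ for all $n$, with $\delta_0=\delta_N=0$. Moreover, deleting the labels for which the left side exceeds $P$ leaves $C_\lambda$ unchanged if $\max_n\delta_n\le P$, and replaces it by zero otherwise. The truncated matrices therefore give exactly $\Psi_P$.

To count the retained labels, fix $n\ge1$. The bracket in (12) equals the sum of $|s_\alpha-s_n|$ over the orbitals in which $A$ differs from $\{1,\dots,n\}$. This quantity vanishes for at most $p$ orbitals and takes each positive value for at most $2p$. For any $\tau>0$, the number of labels is thus at most

$$
e^{\tau P}\,2^p\prod_{t\ge1}\frac{(1+e^{-\tau t})^{2p}}{1-e^{-\tau t}}\le2^p\exp\Big(\tau P+\frac{(p+1)\pi^2}{6\tau}\Big).
$$

The inequality follows by bounding the logarithm of the product by an integral. The same bound holds for $n=0$, where only $\rho$ varies. Optimizing $\tau$ and summing over $n$ gives (7).

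The main difficulty is the error bound (8). Projection involves cancellations, which could conceivably make $\|\Psi\|$ so small that the discarded terms dominate. They are controlled by integrality together with the following fact.

*If $\Psi\ne0$, there is a configuration $\lambda^*$ with $C_{\lambda^*}\neq0$ and*

$$
\Lambda_n\equiv\sum_{i\le n}\lambda_i^*\le\sum_{i\le n}x_i=\frac{Qn(n-1)}{2(N-1)},\qquad 1\le n<N. \tag{13}
$$

The proof counts zeros of fused electrons, as in the pattern-of-zeros approach of Wen and Wang. A related inequality underlies a theorem of Keel and McKernan on symmetric divisors [14].

Let $\lambda^*$ be the lexicographically smallest exponent sequence occurring in $\Psi$. It is increasing by antisymmetry. Put $G_1(y;z_2,\dots,z_N)=\Psi(y,z_2,\dots,z_N)$. Obtain $G_{n+1}$ from $G_n$ by dividing out the highest possible power of $z_{n+1}-y$ and then setting $z_{n+1}=y$. Each $G_n$ is nonzero, antisymmetric in the remaining $z_i$, of degree at most $Q$ in each of them, and invariant under a common translation of all its arguments.

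Translation invariance allows the power divided out to be read off at $y=0$. By induction, $\lambda_1^*=0$, the polynomial $G_n(0;z)$ is the coefficient of $z_1^{\lambda_1^*}\cdots z_n^{\lambda_n^*}$ in $\Psi$, and the next power divided out is $\lambda_{n+1}^*$. That step raises the degree in $y$ by at most $Q-2\lambda^*_{n+1}$. Hence $G_n$ has degree at most $nQ-2\Lambda_n$ in $y$.

By antisymmetry, $G_n$ is divisible by $(z_i-y)^{\lambda^*_{n+1}}$ for all $N-n$ remaining electrons. Therefore $(N-n)\lambda^*_{n+1}\le nQ-2\Lambda_n$, or

$$
\Lambda_{n+1}\le\frac{(N-n-2)\Lambda_n+nQ}{N-n}.
$$

For $n\le N-2$ the right side is nondecreasing in $\Lambda_n$. The right side of (13) satisfies this recursion with equality, and $\Lambda_1=0$. This proves (13).

The probability of a configuration $\lambda$ is proportional to $C_\lambda^2e^{U(\lambda)}$, where

$$
U(\lambda)=\sum_i[g(\lambda_i)-g(x_i)],\qquad g(x)=\ln\Gamma(x+1)+\ln\Gamma(Q-x+1).
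$$

On $[0,Q]$ one has $|g'|\le\sum_{j=1}^Q1/j\le\kappa$ and

$$
g''(x)\ge\frac1{x+1}+\frac1{Q-x+1}\ge\frac4{Q+2}.
$$

Define $\gamma_i=\int_0^1g'\big(x_i+\tau(\lambda_i-x_i)\big)d\tau$. Then $|\gamma_i|\le\kappa$. Since $\lambda_{i+1}-\lambda_i\ge1$ and $N\ge3$,

$$
\gamma_{i+1}-\gamma_i\ge\frac{2}{Q+2}\Big(1+\frac Q{N-1}\Big)\ge\frac2N.
$$

Summing $U=\sum_i\gamma_i(\lambda_i-x_i)$ by parts, and using $\sum_i(\lambda_i-x_i)=-L$, gives

$$
U(\lambda)=-\gamma_NL-\sum_{n=1}^{N-1}(\gamma_{n+1}-\gamma_n)\sum_{i\le n}(\lambda_i-x_i). \tag{14}
$$

For $\lambda^*$, the inner sums are nonpositive by (13). Also $C_{\lambda^*}^2\ge1$, because $C_{\lambda^*}$ is a nonzero integer. Consequently

$$
\sum_\lambda C_\lambda^2e^{U(\lambda)}\ge e^{-N\kappa}. \tag{15}
$$

For any $\lambda$ occurring in $\Psi$, the $n$th inner sum is at least $\delta_n-(p+1)N$. Since $\delta_n\ge0$ and $\gamma_N-\gamma_1\le2\kappa$,

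$$
U(\lambda)\le(2p+3)N\kappa-\frac2N\sum_n\delta_n. \tag{16}
$$

The Pauli principle prevents $\delta_n$ from being large at only one place. Its second difference is

$$
(\lambda_{n+1}-\lambda_n)-(r_{n+1}-r_n)\ge1-(2k+1)=-2k.
$$

Suppose its maximum exceeds $P$ and is attained at $n_0$. Then $\delta_{n_0\pm j}>P-kj(j+1)$, which is at least $P/2$ for $0\le j\le\sqrt{P/4k}$. These indices cannot reach $0$ or $N$, where $\delta$ vanishes, and there are at least $\sqrt{P/4k}$ of them. Every discarded configuration thus has $\sum_n\delta_n\ge P^{3/2}/(4\sqrt k)$.

It remains to bound the coefficients. Hadamard's inequality gives $|J|\le N^{kN}$ when all $|z_i|=1$. By Parseval's identity, the coefficient vector of $J$ has Euclidean norm at most $N^{kN}$. Each of the $N!$ terms of the operator determinant in (4) increases this norm by a factor of at most $(Q+p)^{pN}$. Each $C_\lambda$ appears $N!$ times among the monomials of $\Psi$, so

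$$
\sum_\lambda C_\lambda^2\le N!\,(Q+p)^{2pN}N^{2kN}\le e^{(2k+2p+1)N\kappa}. \tag{17}
$$

Combining (15)–(17) gives

$$
\frac{\|\Psi-\Psi_P\|^2}{\|\Psi\|^2}\le\exp\Big[(2k+4p+5)N\kappa-\frac{P^{3/2}}{2\sqrt k\,N}\Big],
$$

and the choice (6) proves (8).

The gap now follows by contraction. In the lowest Landau level, the probability density of one electron, given the positions of the others, is at most $(Q+1)/4\pi R^2$. The spherical average of $1/r_{ij}$ is $1/R$. It follows that $0\le V\le N^2\sqrt Q\,e^2/\epsilon l_0$. Because $\Psi_P$ is an orthogonal projection of $\Psi$, the trace distance between the normalized states is at most $e^{-h/2}$. Applying this to both the ground and the excited state gives the stated error.

In occupation numbers, (11) assigns the matrix $M(j)$ to an occupied orbital $j$ and the identity to an empty one. The metric is a product over orbitals. So is each of the at most $(Q+1)^4$ second-quantized terms of $V$, once the Jordan–Wigner signs are included. The norm and each such term can therefore be evaluated in $O(QD^3)$ arithmetic operations.

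No rounding is needed. Each $B_{\rho'\rho}$ is a product of elementary coefficients in (9), with denominator dividing $P!$. The Coulomb pseudopotentials on the sphere are explicit rational multiples of $e^2/\epsilon R$ [15]. The pair projectors are polynomials in the pair's squared angular momentum, which is a rational matrix in the monomial basis. All numbers that occur thus have $\mathrm{poly}(N+P)$ digits, which completes the proof of the first result.

I turn now to the effect of projection on the charge. Consider an isolated quasielectron at $\theta=0$. This is the state (2) containing all orbitals with $c=p-1$ together with $\phi_{0pp}$, so that now $N-1=p(Q^*+p)$. Its angular momentum is $L=Q^*/2+p$. The sum of the shifts and the degree of $J$ is again $NS-L$.

Let $X=\sum_i(1-\cos\theta_i)$. The second moment of the electron density about the pole, measured by chord distance, is $\mathcal M=2R^2\langle X\rangle$. Introduce the dilation generator $\mathcal E=\sum_i(z_i\partial_{z_i}+\bar z_i\partial_{\bar z_i})$, and note that $\mathcal E\ln(1+|z_i|^2)=1-\cos\theta_i$. Rescaling all integration variables in the norm of any smooth state gives

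$$
(S+1)\langle X\rangle=N+\mathrm{Re}\,\langle\mathcal E\rangle. \tag{18}
$$

The projected state, assumed nonzero, is homogeneous of degree $NS-L$. Hence

$$
\langle X\rangle_{\rm proj}=N-\frac L{S+1}.
$$

This is the familiar link between the second moment of a quasiparticle and its angular momentum [16].

For the unprojected state, use $\mathcal E\phi_{abc}=[a+b-c(1-\cos\theta)]\phi_{abc}$. The sum of $2b$ over the occupied orbitals is $(N-1)(p-1)+2p$. Therefore

$$
\mathcal E\psi=\big[NS-L+(N-1)(p-1)+2p-(p-1)X\big]\psi-\tilde\psi,
$$

where $\tilde\psi$ is obtained from $\psi$ by replacing $\phi_{0pp}$ with $(1-\cos\theta)\phi_{0pp}$.

The orbital $\phi_{0pp}$ is an extreme member of a spin $L$ multiplet. It follows that $(1-\cos\theta)\phi_{0pp}=\xi\phi_{0pp}+\phi'$, where $\phi'$ has spin $L+1$. In this orbital, the variable $t=(1-\cos\theta)/2$ has probability density proportional to $t^p(1-t)^{Q^*+p}$. This gives $\xi=(p+1)/(L+1)$.

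Both $J$ and the filled levels are rotationally invariant. The many-electron state containing $\phi'$ therefore has spin $L+1$ and is orthogonal to $\psi$. Thus $\langle\psi|\tilde\psi\rangle=\xi\langle\psi|\psi\rangle$, and (18) yields

$$
\langle X\rangle_{\rm unproj}=N-\frac{L(L-p)}{(L+1)(S+p)}.
$$

Subtracting gives the second result:

$$
\mathcal M_{\rm unproj}-\mathcal M_{\rm proj}=2l_0^2\,\frac{SL\,[(p+1)S+(p-1)L+2p]}{(S+1)(S+p)(L+1)}>0. \tag{19}
$$

Any uniform background cancels in this difference. As $N\to\infty$, one has $L/S\to1/(2kp+1)$, and so

$$
\mathcal M_{\rm unproj}-\mathcal M_{\rm proj}\longrightarrow2l_0^2\Big[p+1+\frac{p-1}{2kp+1}\Big].
$$

The limit is $4l_0^2$ for every Laughlin fraction, $32l_0^2/5$ at $\nu=2/5$, and $60l_0^2/7$ at $\nu=3/7$. For $p=1$ it is independent of $k$, while the area per electron grows as $2k+1$. This is consistent with Bonesteel's finding that projection matters less as $\nu$ decreases.

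In summary, the gaps of the exactly projected composite fermion states at $\nu=p/(2kp+1)$ can be computed in subexponential time with an exponentially small, guaranteed error. Projection contracts the quasielectron by the exact amount (19) throughout this hierarchy.

These results have limits. The quantity $\Delta_N$ is a difference of variational energies, as in Ref. [2], and I have not proved that the Coulomb Hamiltonian is gapped. Nor does (19) by itself fix the change in Coulomb energy. I report no new numerical gaps. The constants in (6) are crude, so the guaranteed advantage over direct expansion is asymptotic and lies far beyond present system sizes. However, any smaller cutoff still reproduces every retained coefficient exactly. It remains to be seen how small a cutoff suffices in practice, and whether the method extends to the reverse-flux states at $\nu=p/(2kp-1)$.

---

[1] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

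[2] N. E. Bonesteel, Phys. Rev. B **51**, 9917 (1995); arXiv:cond-mat/9406110.

[3] J. K. Jain and R. K. Kamilla, Int. J. Mod. Phys. B **11**, 2621 (1997); Phys. Rev. B **55**, R4895 (1997).

[4] M. Gattu and J. K. Jain, Phys. Rev. Lett. **134**, 156501 (2025); arXiv:2610.32763.

[5] G. Dev and J. K. Jain, Phys. Rev. B **45**, 1223 (1992); X. G. Wu, G. Dev, and J. K. Jain, Phys. Rev. Lett. **71**, 153 (1993).

[6] G.-L. Lin, D. Xiao, and Y. Ran, arXiv:2607.23392.

[7] M. P. Zaletel and R. S. K. Mong, Phys. Rev. B **86**, 245305 (2012).

[8] B. Estienne, N. Regnault, and B. A. Bernevig, arXiv:1311.2936; J. Kjäll, E. Ardonne, V. Dwivedi, M. Hermanns, and T. H. Hansson, arXiv:1711.01211.

[9] T. H. Hansson, C.-C. Chang, J. K. Jain, and S. Viefers, Phys. Rev. B **76**, 075347 (2007).

[10] S. Jansen, E. H. Lieb, and R. Seiler, Commun. Math. Phys. **285**, 503 (2009); S. Schraven and S. Warzel, arXiv:2601.12165.

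[11] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); Q. Gao, arXiv:2610.12700; M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[12] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[13] B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. **100**, 246802 (2008); N. Regnault, B. A. Bernevig, and F. D. M. Haldane, Phys. Rev. Lett. **103**, 016801 (2009).

[14] X.-G. Wen and Z. Wang, Phys. Rev. B **77**, 235108 (2008); S. Keel and J. McKernan, arXiv:alg-geom/9607009.

[15] G. Fano, F. Ortolani, and E. Colombo, Phys. Rev. B **34**, 2670 (1986).

[16] A. Nardin, E. Ardonne, and L. Mazza, arXiv:2211.07788.
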